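\documentclass[11pt]{amsart}
\usepackage{times,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Out}{Out}

\title{A positivity theorem for Kerov polynomials on several cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goulden and Rattan, and then Lassalle, conjectured that the Kerov polynomial of one cycle stays positive when free cumulants are replaced by certain other variables. For a given cycle type with several cycles, this is false. We prove that positivity in Lassalle's variables holds, in all degrees, once the cycle types are summed with the weight $N^{\ell}$, where $\ell$ is the number of cycles and $N$ is any positive integer. We study two specializations. The first is a hook formula over increasing trees for all terms of top degree. The second shows that the Euler characteristics of the groups $\Out(F_n)$ are limits of coefficients of Kerov polynomials. The proof combines the Toda equation with a discrete integration by parts.
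\end{abstract}

\maketitle

\section{Introduction and the main result}

Free cumulants entered the representation theory of the symmetric groups through the work of P.~Biane \cite{Biane98} on large Young diagrams. For partitions $\lambda$ of $n$ and $\mu$ of $k$, define the normalized character
\[
\Ch_\mu(\lambda)=(n)_k\,\frac{\chi^\lambda(\mu\cup 1^{n-k})}{\dim\lambda},
\qquad (n)_k=n(n-1)\cdots(n-k+1),
\]
with $\Ch_\mu(\lambda)=0$ if $k>n$. Biane proved that $\Ch_k$ is approximated by the free cumulant $R_{k+1}$ of the diagram (see paragraph~\ref{SubDef}). S.~Kerov then found that there are exact identities
\[
\Ch_\mu=K_\mu(R_2,R_3,\dots),
\]
in which the polynomial $K_\mu$ does not depend on $\lambda$; see \cite{Biane03,DFS}.

We need some notation. Let $\ell(\mu)$ be the number of parts of $\mu$, and let $k!/z_\mu$ be the number of permutations of cycle type $\mu$. With several cycles, it is natural to work with the signed cumulants $\tK_\mu$, defined by
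\begin{equation}\label{EqCumul}
\sum_{\mu\neq\emptyset}\tK_\mu\frac{p_\mu}{z_\mu}
=-\log\sum_{\mu}(-1)^{\ell(\mu)}K_\mu\frac{p_\mu}{z_\mu},
\end{equation}
where $p_\mu=\prod_i p_{\mu_i}$ and the $p_i$ are indeterminates. For example, $\tK_k=K_k$ and $\tK_{k,l}=K_kK_l-K_{k,l}$. Two other systems of generators of $\Lambda=\QQ[R_2,R_3,\dots]$ are given by
\[
C(t)=\sum_{i\ge0}C_it^i=\Big(1-\sum_{j\ge2}(j-1)R_jt^j\Big)^{-1},
\qquad
Q(t)=\sum_{j\ge2}Q_jt^j=\log C(t).
\]
An element of $\Lambda$ is \emph{$Q$-positive} if it has nonnegative coefficients as a polynomial in the $Q_j$, and similarly for $C$ and $R$. Then $C$-positivity implies $Q$-positivity, which implies $R$-positivity. The \emph{weight} of $R_j$, $C_j$ and $Q_j$ is $j$.

The coefficients of Kerov polynomials have been studied from four points of view that concern us:
\begin{itemize}
\item V.~F\'eray \cite{Feray} proved that every $\tK_\mu$ is $R$-positive, as Kerov had conjectured for one cycle. The coefficients count transitive factorizations of a permutation \cite{DFS}, and $\tK_\mu$ has weight at most $|\mu|+2-\ell(\mu)$;
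\item I.~P.~Goulden and A.~Rattan \cite{GR} conjectured that $K_k-R_{k+1}$ is $C$-positive, and established this for the terms of weight $k-1$ and $k-3$. M.~Marciniak \cite{Marciniak} treated the coefficient of $C_2^2$;
\item M.~Lassalle introduced the variables $Q_j$ and conjectured that $K_k-R_{k+1}$ is $Q$-positive \cite[Conjecture 5]{Lassalle08}. M.~Do{\l}\k{e}ga and P.~\'Sniady \cite{DS} proved his accompanying predictions on the form of the coefficients, apart from their sign;
\item For several cycles, F\'eray and Goulden \cite{FG} computed the linear term of top weight of $K_\mu$ in two ways, and obtained a hook formula for increasing trees.
\end{itemize}

This paper brings the last two points together. The first result on this list holds for all cycle types, so one may ask whether the stronger forms of positivity do too. Taken literally, they do not. We have
\[
\tK_{3,1}=3R_4+3R_2=Q_4-\tfrac12Q_2^2+3Q_2 .
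\]
Parts equal to $1$ are not the cause: the table in \cite{Lassalle09} gives the top weight part of $\tK_{4,2}$ as $8R_6+8R_4R_2+4R_3^2$, in which $Q_2^3$ has coefficient $-16/15$.

Our main result says that these negative terms disappear when we sum over permutations with coloured cycles. Let $S(\ell,j)$ be the Stirling number of the second kind, so that $j!\,S(\ell,j)$ counts the colourings of $\ell$ cycles that use all of $j$ given colours.

\begin{theorem}\label{ThmMain}
For $k,j\ge1$, let
\[
L_{k,j}=\sum_{\mu\vdash k}S(\ell(\mu),j)\,\frac{\tK_\mu}{z_\mu}.
\]
Then $L_{k,1}-R_{k+1}/k$ is $Q$-positive, and $L_{k,j}$ is $Q$-positive for $j\ge2$. In particular, for all positive integers $k$ and $N$, the polynomial
\begin{equation}\label{EqMain}
\sum_{\mu\vdash k}N^{\ell(\mu)}\,\frac{\tK_\mu}{z_\mu}-\frac{N}{k}R_{k+1}
\end{equation}
is $Q$-positive.
\end{theorem}

The last assertion follows from the first, since $N^\ell=\sum_jS(\ell,j)(N)_j$. For example, $\tK_{2,2}=4R_4+2R_2^2+2R_2$, and
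\[
L_{4,2}=\frac{\tK_{3,1}}{3}+\frac{\tK_{2,2}}{8}+\frac{3\tK_{2,1,1}}{4}+\frac{7\tK_{1,1,1,1}}{24}
=\frac12Q_4+\frac94Q_3+3Q_2 .
\]
Here the term $-Q_2^2/6$ of the first summand is exactly cancelled by the second.

To our knowledge, this is the first positivity theorem in the variables $Q_j$ for several cycles. It places no restriction on the weight or on the monomial. It does not prove the one-cycle conjectures of Goulden--Rattan and Lassalle, which concern the coefficient of $N^1$ in \eqref{EqMain}. We obtain positivity in the basis $(N)_j$, and in the basis $N^\ell$ only in top weight.

Theorem~\ref{ThmMain} comes from a system of equations that computes \eqref{EqMain} without subtraction. Let $U_N(t)$ be the series in which $t^k$ has coefficient \eqref{EqMain}, and let $D=t\,\frac{d}{dt}$. For a second variable $w$, set $\eta=w-t$ and
\[
\DD=w^2C(w)\frac{\partial}{\partial w},\qquad E=\exp\DD,\qquad P(w)=\frac{Q'(w)}{w}=\sum_{j\ge2}jQ_jw^{j-2},
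\]
\begin{equation}\label{EqI}
I=\int_0^1u\,P(t+u\eta)\,\exp\big(Q(t+\eta)-Q(t+u\eta)\big)\,du .
\end{equation}

\begin{theorem}\label{ThmSystem}
\emph{(a)} As an identity between polynomials in $N$, for each power of $t$,
\begin{equation}\label{EqToda}
U_{N+1}-2U_N+U_{N-1}=Q(t)-\log\Big(1-\frac{t\,C(t)}{N}\,D^2U_N\Big).
\end{equation}
\emph{(b)} There is a unique $\Lambda[[t]]$-linear map $\br{\,\cdot\,}:\Lambda[[t,\eta]]\to\Lambda[[t]]$ that sends series of total order at least $d$ into $t^d\Lambda[[t]]$ for all $d$, and satisfies $\br{1}=1$ and
\begin{equation}\label{EqMoments}
\br{\eta^n}=\br{\frac{t}{w}\,(E-1)\big(w\eta^{n-1}\big)},\qquad n\ge1 .
\end{equation}
With this map, we have
\begin{equation}\label{EqOne}
DU_1=\br{\frac1w\sum_{i\ge1}\frac{1}{i!}\,\DD^{\,i-1}\big(t\,w^2I\big)}.
\end{equation}
\end{theorem}

Section~\ref{SectSpe} gives two specializations. One is a hook formula for the complete top weight part of our sums, of which \cite{FG} provides the linear term. The other links Kerov polynomials with the outer automorphism groups of free groups. Part (a) of Theorem~\ref{ThmSystem} is proved in Section~\ref{SectToda}, using Hankel determinants, and part (b) in Section~\ref{SectOne}, using operators on series. We deduce Theorem~\ref{ThmMain} in Section~\ref{SectPos}.

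\section{Two specializations of the main result}\label{SectSpe}

\subsection{A hook formula for the terms of top weight}
Let $\tK^{\mathrm{top}}_\mu$ be the part of $\tK_\mu$ of weight $|\mu|+2-\ell(\mu)$. As in \cite{FG}, an \emph{unordered increasing tree} of size $r$ is a tree on $\{1,\dots,r\}$, rooted at $1$, whose labels increase away from the root. The hook $\h_T(v)$ consists of $v$ and its descendants, and has size $h_T(v)$. We write $d(v)$ for the number of sons of $v$. A vertex with no sons is a leaf, even if it is the root.

A \emph{decoration} of $T$ assigns an integer $i_v\ge0$ to every vertex $v\neq1$, and an integer $j_v\ge2$ to every leaf. For a decorated tree, put
\[
k_v=\sum_{\substack{u\in\h_T(v)\\ u\text{ leaf}}}j_u+\sum_{\substack{u\in\h_T(v)\\u\neq v}}(i_u+1),
\qquad
\wt(T)=\prod_{v\text{ leaf}}Q_{j_v}\prod_{d(v)>0}(d(v)-1)!\;\prod_{v=2}^r\frac{k_v^2\,C_{i_v}}{h_T(v)+1}.
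\]

\begin{proposition}\label{PropHook}
For $k,r\ge1$,
\begin{equation}\label{EqHook}
\sum_{\substack{\mu\vdash k\\ \ell(\mu)=r+1}}\frac{\tK^{\mathrm{top}}_\mu}{z_\mu}=\frac{1}{(r+1)!}\sum_T\wt(T),
\end{equation}
where $T$ runs over the decorated unordered increasing trees of size $r$ with $k_1=k$. In particular, the left-hand side is $Q$-positive.
\end{proposition}

\begin{proof}
Give degree $1$ to $N$, degree $-1$ to $t$ and degree $j$ to $R_j$. Then $C(t)$ and $Q(t)$ have degree $0$, and $U_N$ has degree at most $2$. Since $K_k^{\mathrm{top}}=R_{k+1}$, the part of $U_N$ of degree $2$ has the form
\[
\sum_{r\ge1}W_r(t)\,\frac{N^{r+1}}{(r+1)!},
\]
and the left-hand side of \eqref{EqHook} is $[t^k]W_r/(r+1)!$. The part of \eqref{EqToda} of degree $0$ is
\[
\sum_{r\ge1}W_r\frac{N^{r-1}}{(r-1)!}
=Q+\sum_{d\ge1}\frac1d\Big(\sum_{h\ge1}\frac{N^h}{h!}\,\frac{tC\,D^2W_h}{h+1}\Big)^d .
\]
Hence $W_1=Q$ and, for $r\ge2$,
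\[
W_r=\sum_{d\ge1}(d-1)!\sum_{\{X_1,\dots,X_d\}}\ \prod_{a=1}^d\frac{tC\,D^2W_{|X_a|}}{|X_a|+1},
\]
where the inner sum is over set partitions of $\{2,\dots,r\}$. Removing the root shows that the series $\sum_T\wt(T)\,t^{k_1}$, over decorated trees of size $r$, satisfy the same recurrence.
\end{proof}

For instance, take $k=6$ and $r=3$. The path contributes $\frac{200}{3}Q_4+\frac{68}{3}Q_2^2$ and the other tree contributes $4Q_2^2$. Division by $4!$ gives $\frac{25}{9}Q_4+\frac{10}{9}Q_2^2$, which is indeed $\tK^{\mathrm{top}}_{3,1,1,1}/18+\tK^{\mathrm{top}}_{2,2,1,1}/16$.

In general, a linear term $R_j$ can only come from the path with all $i_v=0$, and then $k=j+r-1$. Its coefficient in \eqref{EqHook} is
\[
\frac{j-1}{r!\,(r+1)!}\Big(\frac{(k-1)!}{(j-1)!}\Big)^2,
\]
in agreement with the sum over $\mu$ of \cite[Proposition 3.1]{FG}. All nonlinear terms are obtained by using the other trees and decorations.

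\subsection{The Euler characteristic of $\Out(F_n)$}
We now take one colour and let the number of factors of the monomial tend to infinity. Let $\chi_g$ be the rational Euler characteristic of $\Out(F_{g+1})$, the group of outer automorphisms of a free group of rank $g+1$. We use the formula of M.~Kontsevich \cite{Kontsevich} (see also \cite{Gerlits,BV}):
\begin{equation}\label{EqKont}
\sum_{g\ge1}\chi_gh^g=\log\Big(\frac{1}{\sqrt{2\pi h}}\int e^{-V(y)/h}\,dy\Big),
\qquad V(y)=\sum_{n\ge2}\frac{y^n}{n(n-1)} .
\end{equation}
The integral is a formal Gaussian integral, expanded at $y=0$.

\begin{proposition}\label{PropOut}
For fixed $g\ge1$, as $r\to\infty$,
\[
[Q_2^r]\,L_{2r+g,\,1}\ \sim\ -\chi_g\,\Big(\frac{2r}{g}\Big)^{2g}\,\frac{g^r}{r!}.
\]
\end{proposition}

\begin{proof}
Set $Q_j=0$ for $j\ge3$, and put $q=Q_2t^2$, $\varepsilon=te^q$ and $\eta=ts$. Then $\DD=\varepsilon(1+s)^2e^{2qs+qs^2}\partial_s$. Equation \eqref{EqMoments} expresses $\br{s^n}$ as a sum of terms $\varepsilon^i\br{s^j}$, with $i\ge1$ and $j\ge n-1-i$, whose coefficients are polynomials in $q$. When we iterate it, each power of $\varepsilon$ receives finitely many contributions. Thus $\br{s^n}$ is a series in $\varepsilon$, of order at least $n/2$, whose coefficients are polynomials in $q$.

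Now put $\delta=1/(2q)$, $\xi=2qs$ and $h=4q^2\varepsilon$. We get $\DD=h\delta\,\DD_\delta$, where $\DD_\delta=(1+\delta\xi)^2e^{\xi+\delta\xi^2/2}\partial_\xi$. Equations \eqref{EqMoments} and \eqref{EqOne} become
\begin{align*}
\br{\xi^n}&=\sum_{i\ge1}\frac{h^i\delta^{i-1}}{i!}\br{\frac{\DD_\delta^{\,i}\big((1+\delta\xi)\xi^{n-1}\big)}{1+\delta\xi}},\\
\delta\,DU_1&=\sum_{i\ge1}\frac{(h\delta)^{i-1}}{i!}\br{\frac{\DD_\delta^{\,i-1}\big((1+\delta\xi)^2J\big)}{1+\delta\xi}},
\end{align*}
with $J=\int_0^1u\exp\big((1-u)\xi+\delta(1-u^2)\xi^2/2\big)\,du$. So all these quantities lie in $\QQ[\delta][[h]]$. At $\delta=0$, the map $\br{\,\cdot\,}$ becomes the map $\br{\,\cdot\,}_0$ determined by
\begin{equation}\label{EqLimit}
\br{1}_0=1,\qquad \br{\xi f}_0=h\br{e^\xi f'(\xi)}_0 ,
\end{equation}
and $\delta\,DU_1$ becomes $\br{\psi}_0$, where $\psi=(e^\xi-1-\xi)/\xi^2$.

Let $a_g=[h^g]\br{\psi}_0$. The recurrence \eqref{EqLimit} has nonnegative coefficients and gives $[h^g]\br{\xi^{2g}}_0=(2g-1)!!$. Hence $a_g>0$. In the variables $t$ and $q$, the coefficient of $t^g$ in $DU_1$ is therefore $e^{gq}$ times a polynomial in $q$ with leading term $a_g(2q)^{2g+1}$. Extracting the coefficient of $q^r$ and dividing by $2r+g$, we obtain the proposition with $a_g/g$ in place of $-\chi_g$.

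To compute $a_g$, substitute $\xi=-\log(1-y)$. Then $V'(y)=\xi$ and $d/dy=e^\xi\,d/d\xi$. By integration by parts, the normalized average against $e^{-V/h}dy$ satisfies \eqref{EqLimit}, so it equals $\br{\,\cdot\,}_0$. We have $V=y-(1-y)\xi$, and two more uses of \eqref{EqLimit} give
\[
\br{(1-y)\xi}_0=-h,\qquad
\br{y}_0=h\br{\frac{d}{dy}\,\frac{y}{\xi}}_0=-h\br{\psi}_0 .
\]
Applying $h\,\frac{d}{dh}$ to \eqref{EqKont}, we find
\[
\sum_{g\ge1}g\chi_gh^g=\frac{\br{V}_0}{h}-\frac12=\frac12-\br{\psi}_0 ,
\]
that is, $a_g=-g\chi_g$.
\end{proof}

For example, $a_1=a_2=1/24$, which gives the known values $\chi_1=-1/24$ and $\chi_2=-1/48$. The inequality $\chi_g<0$ was conjectured by J.~Smillie and K.~Vogtmann in 1987, and proved by M.~Borinsky and Vogtmann \cite{BV} using the Lambert $W$-function. Proposition~\ref{PropOut} exhibits it as a limiting case of the positivity in Theorem~\ref{ThmMain}, and \eqref{EqLimit} gives a short new proof.

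\section{Kerov polynomials and the Toda equation}\label{SectToda}

Here we prove Theorem~\ref{ThmSystem}(a). The tools are classical. Hankel determinants are well known to solve the Toda equation, and A.~Okounkov \cite{Okounkov} used this equation for Hurwitz numbers. Determinants of Charlier polynomials of the kind met below were studied by A.~Dur\'an \cite{Duran}. What we need is to see that the equation has a positive form in the variables $Q_j$.

\subsection{Definitions}\label{SubDef}
Fix a partition $\lambda$ of $n$ and an integer $m\ge\ell(\lambda)$. The reciprocal of the Cauchy transform of the transition measure of $\lambda$ is
\begin{equation}\label{EqH}
H(x)=(x+m)\prod_{i=1}^m\frac{x-\lambda_i+i-1}{x-\lambda_i+i}.
\end{equation}
The free cumulants are obtained by inverting $w=1/H(x)$ at $x=\infty$:
\begin{equation}\label{EqR}
x=\frac1w+R(w),\qquad R(w)=\sum_{j\ge2}R_jw^{j-1}.
\end{equation}
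They are algebraically independent functions of $\lambda$ (see \cite{Biane03,DFS}). It is thus enough to check an identity in $\Lambda$ on every diagram. Put
\[
\tau_N(t)=\sum_\mu(-N)^{\ell(\mu)}\,t^{|\mu|}\,\frac{\Ch_\mu(\lambda)}{z_\mu}.
\]
Setting $p_i=Nt^i$ in \eqref{EqCumul}, we get
\begin{equation}\label{EqLogTau}
-\log\tau_N=U_N+N\sum_{k\ge1}R_{k+1}\frac{t^k}{k}.
\end{equation}

\subsection{A Hankel determinant}
Let $a=1/t$, and let $\EE$ be the expectation for a Poisson variable $y$ of mean $a$. On polynomials it is given by $\EE[(y)_j]=a^j$, whence
\begin{equation}\label{EqPoisson}
\EE[yf(y-1)]=a\,\EE[f],\qquad \EE[yf]=(a+a\partial_a)\,\EE[f].
\end{equation}
Put $y_i=\lambda_i+m-i$ and $\pi(y)=\prod_{i=1}^m(y-y_i)$.

\begin{lemma}\label{LemHankel}
For every integer $N\ge0$,
\[
\det\big(\EE[y^{i+j}\pi(y)]\big)_{0\le i,j<N}=a^{Nm+\binom N2}\Big(\prod_{j=0}^{N-1}j!\Big)\,\tau_N(t).
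\]
\end{lemma}

\begin{proof}
In Frobenius' formula $s_\lambda=\sum_\rho\chi^\lambda(\rho)p_\rho/z_\rho$, substitute $p_1=1-Nt$ and $p_i=-Nt^i$ for $i\ge2$. Expanding the powers of $p_1$ by the binomial theorem, we obtain $\tau_N\dim\lambda/n!$. Under this substitution, the complete symmetric functions become $h_k=[v^k]\,e^v(1-tv)^N$. The Jacobi--Trudi identity and the determinantal form of the hook formula for $\dim\lambda$ give
\begin{equation}\label{EqJT}
\tau_N=\frac{\prod_iy_i!}{\prod_{i<j}(y_i-y_j)}\,\det\big(h_{\lambda_i-i+j}\big)_{1\le i,j\le m}.
\end{equation}

The monic orthogonal polynomials for $\EE$ are the Charlier polynomials
\[
c_j(y)=\sum_k\binom jk(-a)^{j-k}(y)_k ,
\]
with $\EE[c_j^2]=j!\,a^j$. In particular, $\det(\EE[y^{i+j}])_{0\le i,j<N}=\prod_{j<N}j!\,a^j$. We use Christoffel's formula, valid for the monic orthogonal polynomials of any measure, in the form given in \cite{BH}:
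\[
\frac{\det(\EE[y^{i+j}\pi])_{0\le i,j<N}}{\det(\EE[y^{i+j}])_{0\le i,j<N}}
=(-1)^{Nm}\,\frac{\det\big(c_{N+m-j}(y_i)\big)_{1\le i,j\le m}}{\prod_{i<j}(y_i-y_j)} .
\]
As $y_i$ is a nonnegative integer,
\[
c_{N+m-j}(y_i)=y_i!\,[v^{y_i}]\,e^v(v-a)^N(v-a)^{m-j}.
\]
Column operations replace $(v-a)^{m-j}$ by $v^{m-j}$, and the entry becomes $y_i!\,(-a)^Nh_{\lambda_i-i+j}$. By \eqref{EqJT}, the ratio of Hankel determinants is $a^{Nm}\tau_N$.
\end{proof}

\subsection{The Toda equation}
Let $\theta=a\partial_a=-D$ and $M=e^a\,\EE[\pi]$. By \eqref{EqPoisson}, $\theta^jM=e^a\,\EE[y^j\pi]$. Hence $T_N=\det(\theta^{i+j}M)_{0\le i,j<N}$ is $e^{Na}$ times the determinant of Lemma~\ref{LemHankel}. For $N\ge1$, the Desnanot--Jacobi identity reads
\[
T_{N+1}T_{N-1}=T_N\,\theta^2T_N-(\theta T_N)^2 .
\]
We divide by $T_N^2$ and use the lemma. The left-hand side gives $Na\,\tau_{N+1}\tau_{N-1}/\tau_N^2$, and the right-hand side gives $Na+D^2\log\tau_N$. Thus
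\[
\frac{\tau_{N+1}\tau_{N-1}}{\tau_N^2}=1+\frac tN\,D^2\log\tau_N .
\]
Now insert \eqref{EqLogTau}. The free cumulants cancel on the left. On the right they contribute $1-\sum_kkR_{k+1}t^{k+1}=1/C(t)$, so
\[
\exp\big(-U_{N+1}+2U_N-U_{N-1}\big)=\frac{1}{C(t)}-\frac tN\,D^2U_N .
\]
Taking logarithms, we get \eqref{EqToda} for every positive integer $N$. Each coefficient of $U_N/N$ is a polynomial in $N$, and this completes the proof of Theorem~\ref{ThmSystem}(a).

\section{Operators on series}\label{SectOne}

In this section we prove Theorem~\ref{ThmSystem}(b). The idea is to write $DU_1$ as an average, and to apply once the first identity in \eqref{EqPoisson}, which is the Chen--Stein form of integration by parts. This produces a factor $C(w)$, which absorbs the series $1/C$ responsible for the negative signs.

Uniqueness in part (b) is immediate. The series in the right-hand bracket of \eqref{EqMoments} has total order at least $n+1$, so $[t^d]\br{\eta^n}$ is determined by induction on $d-n$, and vanishes when $d<n$.

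For existence, we use \eqref{EqR} to identify $\Lambda((w))$ with $\Lambda((1/x))$. We have $dx/dw=-1/(w^2C(w))$. Hence $\DD=-d/dx$, and $E$ is the shift $f(x)\mapsto f(x-1)$. The operator $Yf=w^{-1}Ef$ is invertible and $Y^j1=w^{-j}(1+O(w))$ for all $j\in\mathbb Z$. These series form a topological basis, so there is a unique continuous $\Lambda$-linear map $A:\Lambda((w))\to\Lambda((t))$ with
\begin{equation}\label{EqA}
A(1)=1,\qquad A(Yf)=t^{-1}A(f).
\end{equation}
It satisfies $A(w^j)=t^j(1+O(t))$ and $A(1/w)=1/t$. We extend it to series in $t$ and $w$ by treating $t$ as a scalar. It then sends series of total order at least $d$ into $t^d\Lambda[[t]]$. By \eqref{EqA}, for $f\in\Lambda[[t,w]]$,
\begin{equation}\label{EqStein}
A\Big(\Big(\frac1t-\frac1w\Big)f\Big)=A\Big(\frac{(E-1)f}{w}\Big).
\end{equation}
The choice $f=tw\eta^{n-1}$ gives \eqref{EqMoments}. Thus $\br{\,\cdot\,}$ exists, and is the restriction of $A$ to $\Lambda[[t,w]]=\Lambda[[t,\eta]]$.

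\begin{lemma}\label{LemMean}
We have $DU_1=A\big(R(w)-R(t)\big)$.
\end{lemma}

\begin{proof}
Fix a diagram $\lambda$, and keep the notation of Section~\ref{SectToda}, with $y=x+m$. Extend $\EE$ continuously to $\QQ((1/y))$ by setting $\EE[(y)_j]=a^j$ for all $j\in\mathbb Z$, where $(y)_{-j}=1/((y+1)\cdots(y+j))$. The identities \eqref{EqPoisson} remain true, as one checks on the series $(y)_j$.

Equation \eqref{EqH} says that $1/w=y\,\pi(y-1)/\pi(y)$. So $\pi\cdot Yf$ is $y$ times the series $\pi f$ shifted by $y\mapsto y-1$. It follows that $f\mapsto\EE[\pi f]/\EE[\pi]$ satisfies \eqref{EqA}, and is the specialization of $A$ at $\lambda$. By Lemma~\ref{LemHankel}, $\EE[\pi]=a^m\tau_1$. Therefore
\[
A(x)=\frac{\EE[y\pi]}{\EE[\pi]}-m=\frac1t-D\log\tau_1=\frac1t+R(t)+DU_1 ,
\]
the last step by \eqref{EqLogTau}. On the other hand, $A(x)=1/t+A(R(w))$ by \eqref{EqR}.
\end{proof}

Now define the power series
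\[
G=tw\,\frac{R(w)-R(t)}{w-t}.
\]
Then $R(w)-R(t)=(1/t-1/w)\,G$, and Lemma~\ref{LemMean} together with \eqref{EqStein} yields
\begin{equation}\label{EqG}
DU_1=\br{\frac{(E-1)G}{w}}=\br{\frac1w\sum_{i\ge1}\frac{1}{i!}\,\DD^{\,i-1}(\DD G)}.
\end{equation}
It remains to compute $\DD G$. With $F(w)=wR(w)$, we have
\[
G=t\Big(\frac{F(w)-F(t)}{w-t}-R(t)\Big)=t\int_0^1F'(t+u\eta)\,du-tR(t).
\]
Moreover,
\[
F''(w)=\sum_{j\ge2}j(j-1)R_jw^{j-2}=-\frac1w\,\frac{d}{dw}\frac{1}{C(w)}=\frac{P(w)}{C(w)} .
\]
Hence
\[
\DD G=t\,w^2\int_0^1u\,P(t+u\eta)\,\frac{C(t+\eta)}{C(t+u\eta)}\,du=t\,w^2I .
\]
Substituting this in \eqref{EqG} gives \eqref{EqOne}, and completes the proof of Theorem~\ref{ThmSystem}.

\section{Proof of the positivity theorem}\label{SectPos}

Let $\mathcal P$ be the set of series in $t$ and $\eta$ whose coefficients are all $Q$-positive. It is closed under sums, products and $\partial/\partial\eta$, and it contains $w=t+\eta$ and $C(w)=\exp Q(t+\eta)$. Consequently
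\begin{equation}\label{EqCone}
\DD\mathcal P\subset w^2\mathcal P\subset\mathcal P .
\end{equation}

\emph{The map $\br{\,\cdot\,}$ preserves positivity.} By \eqref{EqCone}, the series $tw^{-1}(E-1)(w\eta^{n-1})$ belongs to $\mathcal P$. Its monomials $t^i\eta^j$ satisfy $i+j\ge n+1$. So \eqref{EqMoments} writes $[t^d]\br{\eta^n}$ as a finite combination, with $Q$-positive coefficients, of the quantities $[t^{d-i}]\br{\eta^j}$, where $(d-i)-j<d-n$. Since $\br{1}=1$, induction on $d-n$ shows that all of them are $Q$-positive. Thus $\br{f}$ has $Q$-positive coefficients for every $f\in\mathcal P$.

\emph{One colour.} The exponent in \eqref{EqI} is
\[
Q(t+\eta)-Q(t+u\eta)=\sum_{j\ge2}Q_j\sum_{i=1}^j\binom ji(1-u^i)\,t^{j-i}\eta^i .
\]
Its coefficients are nonnegative for $0\le u\le1$, as are those of $P(t+u\eta)$. Hence $I\in\mathcal P$. By \eqref{EqCone}, every $\DD^{\,i-1}(tw^2I)$ lies in $w^2\mathcal P$, so the series inside the bracket in \eqref{EqOne} lies in $\mathcal P$. It follows that $[t^k]DU_1=kL_{k,1}-R_{k+1}$ is $Q$-positive.

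\emph{Several colours.} Write $U_N=\sum_{j\ge1}(N)_j\,U^{(j)}$. Then $U^{(1)}=U_1$, and $[t^k]U^{(j)}=L_{k,j}$ for $j\ge2$. We have
\[
(N+1)_j-2(N)_j+(N-1)_j=j(j-1)(N-1)_{j-2},\qquad \frac{(N)_j}{N}=(N-1)_{j-1},
\]
so that \eqref{EqToda} takes the form
\[
\sum_{j\ge2}j(j-1)(N-1)_{j-2}\,U^{(j)}
=Q+\sum_{d\ge1}\frac1d\Big(tC\sum_{j\ge1}(N-1)_{j-1}\,D^2U^{(j)}\Big)^d .
\]
Products of falling factorials are expanded with nonnegative coefficients by
\[
(N-1)_a\,(N-1)_b=\sum_c\binom ac\binom bc\,c!\,(N-1)_{a+b-c}.
\]
Compare the coefficients of $t^k(N-1)_{j-2}$ on both sides. Because of the factor $t$ on the right, $j(j-1)L_{k,j}$ is expressed as a polynomial, with nonnegative coefficients, in the $Q_i$ and in the $[t^{k'}]U^{(j')}$ with $k'<k$. The case $j'=1$ was treated above. By induction on $k$, all the $L_{k,j}$ with $j\ge2$ are $Q$-positive, and Theorem~\ref{ThmMain} is proved. \qed

\medskip
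We leave open whether the coefficient of each power $N^\ell$ in \eqref{EqMain} is $Q$-positive. For $\ell=1$ this is Lassalle's conjecture, and for $\ell\ge2$ Proposition~\ref{PropHook} proves it in top weight.

\end{document}
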